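\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\uaut}{\underline{aut}}
\newcommand{\Onc}{\mathcal{O}_{\mathtt{nc}}}
\newcommand{\ot}{\otimes}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Non-commutative $\mathcal{O}(\GL_2)$ is quasi-hereditary]
{A short proof that non-commutative $\mathcal{O}(\GL_2)$ is quasi-hereditary}
\author{Claude}
\date{Autonomous unpublished manuscript}

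\begin{document}

\begin{abstract}
Raedschelders and Van den Bergh showed that the universal Hopf algebra
coacting on $k[x,y]$ is a quasi-hereditary coalgebra, and they described its
standard, costandard and simple comodules. We deduce their theorem directly
from the defining relations, using only the diamond lemma, the Krull--Schmidt
theorem and basic facts on comodules. We also remove the characteristic zero
hypothesis from their description of the simple comodules as tensor products,
and we correct their formula for induction from the Borel quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin \cite{manin} attached to a graded algebra $A$ a universal coacting Hopf
algebra $\uaut(A)$. For $A=k[x,y]$ this Hopf algebra is a non-commutative
analogue of the coordinate ring of $\GL_2$. Its comodules were studied by
Raedschelders and Van den Bergh in \cite{RV}, where it is called
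$\Onc(\GL_2)$. We will mostly denote it by $H$.

The algebra $H$ has generators $a,b,c,d,\delta,\delta^{-1}$ and relations
\begin{equation}
\label{eq:relations}
\begin{gathered}
ac=ca,\qquad bd=db,\qquad ad-cb=\delta=da-bc,\qquad
\delta\delta^{-1}=1=\delta^{-1}\delta,\\
a\delta^{-1}b=b\delta^{-1}a,\qquad c\delta^{-1}d=d\delta^{-1}c,\\
a\delta^{-1}d-b\delta^{-1}c=1=d\delta^{-1}a-c\delta^{-1}b.
\end{gathered}
\end{equation}
Put $(m_{ij})=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
The coproduct is $\Delta_H(m_{ij})=\sum_l m_{il}\ot m_{lj}$, the counit
$\epsilon$ sends $(m_{ij})$ to the identity matrix, and $\delta$ is grouplike.
The antipode $S_H$ sends $(m_{ij})$ to
$\delta^{-1}\left(\begin{smallmatrix}d&-b\\-c&a\end{smallmatrix}\right)$.

To state the main theorem of \cite{RV} we need some notation. Write $\Lambda$
for the monoid freely generated by a symbol $d$ and an invertible symbol
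$\delta$. It carries the smallest partial order which is invariant under
multiplication on both sides and satisfies $\delta<dd$ and
$1<d\delta^{-1}d$. Let $\lambda\mapsto\lambda^*$ be the anti-automorphism with
$d^*=d\delta^{-1}$ and $\delta^*=\delta^{-1}$. For
$\lambda=\delta^{x_1}d^{y_1}\cdots\delta^{x_r}d^{y_r}$ the elements
\[
\delta^{x_1}b^{z_1}d^{y_1-z_1}\cdots\delta^{x_r}b^{z_r}d^{y_r-z_r},
\qquad 0\le z_i\le y_i,
\]
span a left subcomodule $\nabla(\lambda)$ of $H$. One of them is $\lambda$
itself, read as an element of~$H$, and $L(\lambda)$ denotes the smallest
subcomodule containing it. Finally, $\Delta(\lambda^*):=\nabla(\lambda)^*$.

\begin{theorem}[Proposition \ref{prop:simples}, Theorem \ref{th:qh}]
\label{th:main}
The $L(\lambda)$, $\lambda\in\Lambda$, form a complete set of pairwise
non-isomorphic simple $\Onc(\GL_2)$-comodules. With this indexing by
$(\Lambda,\le)$, the coalgebra $\Onc(\GL_2)$ is quasi-hereditary, with standard
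comodules $\Delta(\lambda)$ and costandard comodules $\nabla(\lambda)$.
\end{theorem}

This is \cite[Theorem 1.1]{RV}.\footnote{Statement numbers in \cite{RV} and
\cite{RV2} refer to the arXiv versions.} The argument given there introduces
Borel quotients of $H$, proves a Lie--Kolchin theorem for them, and computes
induced comodules. This yields quasi-heredity of certain finite dimensional
subcoalgebras for an auxiliary order. A second argument, with Ext-groups and
filtrations of tensor products, then passes to the order $\le$. Both stages
rely on a comparison between the definitions of Donkin and of Dlab and Ringel.

Our proof needs none of these steps. It rests on two observations. Give each
monomial in the generators a \emph{shape} in $\Lambda$ by replacing $a,b,c$
with $d$.
\begin{enumerate}
\item Modulo smaller shapes, each relation either sorts row indices and leaves
the column indices alone, or does the opposite. So if $H$ is filtered by
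shape, then the layer belonging to $\lambda$ is a direct sum of copies of
$\nabla(\lambda)$.
\item There is a projection $p$ of $H$ such that
$(p\ot1)\Delta_H(v)=v\ot\lambda$ for all $v\in\nabla(\lambda)$. So
$L(\lambda)$ is the socle of $\nabla(\lambda)$ and occurs in it only once.
\end{enumerate}
The indecomposable injectives are summands of the regular comodule. They
inherit the filtration by shape, and this is the filtration which the
definition of a quasi-hereditary coalgebra asks for. The complete proof
occupies \S\ref{sec:straight}--\S\ref{sec:qh}. It works over any field and
assumes no result of \cite{RV}.

The rest of the paper concerns the two other theorems in the introduction of
\cite{RV}, and is not needed for Theorem \ref{th:main}. Let
$\Onc(M_2)\subset H$ be the subbialgebra generated by $a,b,c,d$.

\begin{theorem}[Theorem \ref{th:tensor}, Corollary \ref{cor:tensor}]
\label{th:second}
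In any characteristic, every simple $\Onc(\GL_2)$-comodule is a tensor product
whose factors are simple $\Onc(M_2)$-comodules or duals of such.
\end{theorem}

In characteristic zero this is \cite[Theorem 1.3]{RV}, and the authors expected
that hypothesis to be unnecessary. We follow their strategy, but replace their
use of $\mathfrak{sl}_2$ by a count of Toeplitz matrices. The remaining
statement, \cite[Theorem~1.2]{RV}, expresses the comodules induced from
characters of a Borel quotient as direct sums of costandard comodules. It does
not hold as stated. Since it enters the proof of Theorem~\ref{th:main} given in
\cite{RV}, we record a counterexample and a corrected statement in
Appendix~\ref{app}.

Let us indicate the origin of the ideas we use. The basis in Lemma
\ref{lem:basis} is that of \cite[Lemma 3.10]{RV}; we supply the verification.
Proposition \ref{prop:layer} adapts the filtration by word length in
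\cite[Lemma 4.16]{RV}. It is also an explicit counterpart of
\cite[Theorem~1.3.2]{RV2}. In that paper Raedschelders and Van den Bergh prove
that $\uaut(A)$ is quasi-hereditary for every Koszul Artin--Schelter regular
algebra $A$, by means of Tannaka--Krein reconstruction and distributive
lattices of subspaces. We do not treat this more general case. Straightening
modulo smaller shapes is classical for commutative matrices \cite{DEP}. The
idea of deriving quasi-heredity from such a basis appears in Green's work on
Schur algebras \cite{green2} and, in general form, in that of Du and Rui
\cite{DR}.

Finally we mention some work on related Hopf algebras. Chirvasitu
\cite{chirvasitu} used diamond lemma bases to study the simple comodules of
free Hopf algebras on matrix coalgebras. Flake, Gruber and Heidersdorf
\cite{FGH} obtained a highest weight structure for one of these from the
monoidal Ringel duality of \cite{FG}.

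\section{Preliminaries}

Throughout, $k$ is a field. Comodules are left comodules, with coaction $\rho$,
and finite dimensional comodules are also called representations.

\subsection{Comodules}
\label{sec:comod}
We use the following basic facts about a coalgebra $C$ (see \cite{green}).
Every comodule is the union of its finite dimensional subcomodules. The regular
comodule $C$ is injective, and the coaction embeds any comodule in a direct sum
of copies of $C$. Hence a simple comodule embeds in $C$, and its injective hull
is a direct summand of $C$.

A comodule $X$ is \emph{defined over} a subcoalgebra $D$ if
$\rho(X)\subset D\ot X$. This property is invariant under isomorphism and
passes to subquotients.

Suppose that $C$ is a Hopf algebra with bijective antipode $S_C$. If $X$ is a
representation with basis $(e_i)$ and $\rho(e_i)=\sum_jc_{ij}\ot e_j$, then
$X^*$ is the dual space with
\begin{equation}
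\label{eq:dual}
\rho(e_i^*)=\sum_j S_C^{-1}(c_{ji})\ot e_j^*.
\end{equation}
As in \cite{RV}, this is the dual for which the evaluation $X^*\ot X\to k$ is a
comodule map. The functor $(-)^*$ is an anti-equivalence of the category of
representations with itself, and $(X\ot Y)^*\cong Y^*\ot X^*$.

\subsection{Quasi-hereditary coalgebras}
\label{sec:defqh}
We use Donkin's definitions \cite{donkin}, as does \cite{RV}. Let the simple
$C$-comodules $L(\lambda)$ be indexed by a poset $\Lambda$. For
$\pi\subset\Lambda$, let $O_\pi(X)$ be the largest subcomodule of $X$ whose
composition factors all have their index in $\pi$. The functor $O_\pi$ commutes
with direct sums, and $O_\pi(C)$ is a subcoalgebra. In subscripts we write
$<\lambda$ and $\le\lambda$ for the sets $\{\mu\mid\mu<\lambda\}$ and
$\{\mu\mid\mu\le\lambda\}$. We call $\pi$ \emph{saturated} if it is closed
under passing to smaller elements.

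Assume first that $\dim C<\infty$, and let $E$ be the injective hull of
$L(\lambda)$. The \emph{costandard} comodule of index $\lambda$ is the preimage
in $E$ of $O_{<\lambda}(E/L(\lambda))$. Dually, the \emph{standard} comodule of
index $\lambda$ is the largest quotient of the projective cover of $L(\lambda)$
whose radical has only composition factors of index $<\lambda$.

\begin{definition}
\label{def:qh}
A finite dimensional coalgebra is \emph{quasi-hereditary} if, for every
$\lambda$, the injective hull of $L(\lambda)$ has a filtration by costandard
comodules in which the index $\lambda$ occurs once and all other indices are
$>\lambda$.

An arbitrary coalgebra $C$ is \emph{quasi-hereditary} if the sets
$\{\mu\mid\mu<\lambda\}$ are finite and $O_\pi(C)$ is finite dimensional and
quasi-hereditary for every finite saturated $\pi$. Its (co)standard comodules
are those of the coalgebras $O_\pi(C)$.
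\end{definition}

\subsection{The diamond lemma}
\label{sec:diamond}
We need the following case of \cite[Theorem 1.2]{bergman}. Order the words in a
finite ordered alphabet first by length and then lexicographically. Consider
relations $w=f_w$, where $w$ is a word and $f_w$ is a linear combination of
smaller words, and assume that no left-hand side is a subword of another. A
\emph{reduction} replaces a subword $w$ by $f_w$. An \emph{overlap} is a word
$u_1u_2u_3$, with all $u_i$ non-empty, such that $u_1u_2$ and $u_2u_3$ are
left-hand sides. Suppose that the two reductions of each overlap can be reduced
further to a common value. Then the words containing no left-hand side form a
basis of the algebra presented by the relations.

\section{Standard monomials in the universal coacting Hopf algebra}
\label{sec:straight}

\subsection{Shapes}
\label{sec:shapes}
From now on $\Lambda$ is the poset from the introduction. Each of its elements
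has a unique expression
\begin{equation}
\label{eq:lambda}
\lambda=\delta^{x_0}d\,\delta^{x_1}d\cdots d\,\delta^{x_n},
\qquad n\ge0,\quad x_s\in\ZZ.
\end{equation}
We number the letters $d$ by the \emph{positions} $1,\dots,n$. An integer $s$
with $0<s<n$ is a \emph{row gap} if $x_s=0$, and a \emph{column gap} if
$x_s=-1$. Linking $s$ to $s+1$ for every row gap $s$ partitions the positions
into intervals, the \emph{row blocks}. The column gaps define \emph{column
blocks} in the same way.

One descends in $\Lambda$ by steps which replace $dd$ by $\delta$ at a row gap,
or $d\delta^{-1}d$ by $1$ at a column gap. Each step lowers $n$ by two, so
there are only finitely many elements below $\lambda$. The anti-automorphism
$(-)^*$, whose inverse sends $d$ to $\delta^{-1}d$, satisfies
\[
(dd)^*=(d\delta^{-1}d)\delta^{-1},\qquad (d\delta^{-1}d)^*=(dd)\delta^{-1}.
\]
Thus it interchanges the two kinds of step, and it is an automorphism of the
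poset~$\Lambda$.

For $\lambda$ as in \eqref{eq:lambda} and $I,J\in\{1,2\}^n$ we define the
\emph{monomial of shape} $\lambda$
\[
m^\lambda_{IJ}=\delta^{x_0}m_{i_1j_1}\delta^{x_1}\cdots
m_{i_nj_n}\delta^{x_n}\in H.
\]
Since $\Delta_H$ is multiplicative,
\begin{equation}
\label{eq:coproduct}
\Delta_H(m^\lambda_{IJ})=\sum_{K\in\{1,2\}^n}m^\lambda_{IK}\ot m^\lambda_{KJ}.
\end{equation}
So for $\pi\subset\Lambda$ the span $H_\pi$ of the monomials with shape in $\pi$
is a subcoalgebra. It is finite dimensional if $\pi$ is finite, and $H$ is the
directed union of the $H_\pi$ with $\pi$ finite and saturated.

\subsection{Straightening}
Let $\bar I$ be obtained by sorting $I$ into non-decreasing order within each
row block of $\lambda$, and $\tilde J$ by sorting $J$ within each column block.
We call $m^\lambda_{IJ}$ \emph{standard} if $I=\bar I$ and $J=\tilde J$.

Apart from $\delta\delta^{-1}=1=\delta^{-1}\delta$, the relations
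\eqref{eq:relations} are the following, with all indices in $\{1,2\}$:
\begin{align}
m_{2j}\,m_{1l}&=m_{1j}\,m_{2l}+(j-l)\,\delta, \tag{R}\label{R}\\
m_{i2}\,\delta^{-1}m_{h1}&=m_{i1}\,\delta^{-1}m_{h2}+(i-h). \tag{C}\label{C}
\end{align}

\begin{lemma}
\label{lem:basis}
The standard monomials form a basis of $H$.
\end{lemma}

\begin{proof}
We apply \S\ref{sec:diamond} with $\delta^{-1}<\delta<a<b<c<d$. The words
containing no left-hand side are exactly the standard monomials. The overlaps
$\delta\delta^{-1}\delta$ and $\delta^{-1}\delta\delta^{-1}$ are trivially
resolved, and the only others are
\[
m_{2j}\,m_{12}\,\delta^{-1}m_{h1}\qquad\text{and}\qquad
m_{h2}\,\delta^{-1}m_{21}\,m_{1j}.
\]
Put
\[
P=(j-2)m_{h1}+(2-h)m_{1j},\qquad Q=(1-h)m_{2j}+(j-1)m_{h2}.
\]
The first overlap reduces to $m_{1j}m_{21}\delta^{-1}m_{h2}+P$ by \eqref{R}
followed by \eqref{C}, and to $m_{1j}m_{21}\delta^{-1}m_{h2}+Q$ in the other
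order. The second reduces to $m_{h1}\delta^{-1}m_{12}m_{2j}-P$ by \eqref{C}
followed by \eqref{R}, and to $m_{h1}\delta^{-1}m_{12}m_{2j}-Q$ in the other
order. Finally $P=Q$, because for $h,j\in\{1,2\}$
\[
(2-h)m_{1j}+(h-1)m_{2j}=m_{hj}=(2-j)m_{h1}+(j-1)m_{h2}.\qedhere
\]
\end{proof}

Write $\two=(2,\dots,2)$.

\begin{lemma}
\label{lem:straight}
For all $\lambda$, $I$ and $J$ one has
\begin{equation}
\label{eq:straight}
m^\lambda_{IJ}\equiv m^\lambda_{\bar I\tilde J}\pmod{H_{<\lambda}},
\qquad\qquad m^\lambda_{I\two}=m^\lambda_{\bar I\two}.
\end{equation}
If $\pi$ is saturated, the standard monomials with shape in $\pi$ form a basis
of $H_\pi$.
\end{lemma}

\begin{proof}
At a row gap $s$, relation \eqref{R} interchanges $i_s$ and $i_{s+1}$ and does
not change~$J$. The extra term has smaller shape, and it vanishes if
$j_s=j_{s+1}$. At a column gap $s$, relation \eqref{C} interchanges $j_s$ and
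$j_{s+1}$ and does not change $I$. Again the extra term has smaller shape. This
proves \eqref{eq:straight}. By induction on $n$, the standard monomials with
shape in $\pi$ span $H_\pi$. They are independent by Lemma \ref{lem:basis}.
\end{proof}

\section{Costandard and simple comodules}

\subsection{The comodules $\nabla(\lambda)$}
Fix $\lambda$ and put $v_I=m^\lambda_{I\two}$, so that $v_\two=\lambda$. The
$v_I$ with $I=\bar I$ are the elements used in the introduction to define
$\nabla(\lambda)$. Being standard, they form a basis of it. By
\eqref{eq:straight} we have $v_I=v_{\bar I}$ for every $I$, and
\eqref{eq:coproduct} gives
\begin{equation}
\label{eq:coaction}
\Delta_H(v_I)=\sum_K m^\lambda_{IK}\ot v_K.
\end{equation}
In particular $\nabla(\lambda)$ is indeed a subcomodule of $H$, contained in
$H_{\le\lambda}$.

\begin{proposition}
\label{prop:socle}
The comodule $L(\lambda)$ is the unique simple subcomodule of
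$\nabla(\lambda)$, and it is not a composition factor of
$\nabla(\lambda)/L(\lambda)$.
\end{proposition}

\begin{proof}
The relations of $H$ are homogeneous if $a,c$ have degree $1$, if $b,d$ have
degree $0$, and if $\delta^{\pm1}$ has degree $\pm1$. Let $p$ be the projection
of $H$ onto the homogeneous component containing $\lambda$. It fixes
$m^\lambda_{I\two}$ and kills $m^\lambda_{IK}$ for $K\ne\two$. So
\eqref{eq:coaction} yields
\begin{equation}
\label{eq:key}
(p\ot1)\Delta_H(v)=v\ot\lambda\qquad\text{for all }v\in\nabla(\lambda).
\end{equation}
If $v\neq0$ lies in a subcomodule $X\subset\nabla(\lambda)$, then
$v\ot\lambda\in H\ot X$, and hence $\lambda\in X$. This proves the first claim.
By \eqref{eq:key} the map $(p\ot1)\rho$ is non-zero on $L(\lambda)$, whereas it
vanishes on $\nabla(\lambda)/L(\lambda)$ and therefore on every subquotient of
the latter. This proves the second claim.
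\end{proof}

A simple subcomodule of a comodule with a finite filtration embeds in one of
the factors. So we obtain the following.

\begin{corollary}
\label{cor:socle}
Let $\sigma\subset\Lambda$. If $X$ has a finite filtration whose factors are
among the $\nabla(\mu)$, $\mu\in\sigma$, then every simple subcomodule of $X$ is
isomorphic to $L(\mu)$ for some $\mu\in\sigma$.
\end{corollary}

\subsection{The filtration by shape}

\begin{proposition}
\label{prop:layer}
Let $\lambda$ be a maximal element of a saturated set $\pi$. Then
$H_\pi/H_{\pi\setminus\{\lambda\}}$ is a finite direct sum of copies of
$\nabla(\lambda)$.
\end{proposition}

\begin{proof}
For each $J$ with $J=\tilde J$, define a linear map
\[
\phi_J:\nabla(\lambda)\to H_\pi/H_{\pi\setminus\{\lambda\}}:
v_I\mapsto m^\lambda_{IJ}\qquad(I=\bar I).
\]
By \eqref{eq:straight} the same formula holds for all $I$. Comparing
\eqref{eq:coproduct} with \eqref{eq:coaction}, we see that $\phi_J$ is a
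comodule map. The resulting map
$\bigoplus_J\nabla(\lambda)\to H_\pi/H_{\pi\setminus\{\lambda\}}$ sends a basis
bijectively to the standard monomials of shape $\lambda$. By Lemma
\ref{lem:straight} it is an isomorphism.
\end{proof}

Let $\pi\subset\tau$ be finite saturated sets. One can pass from $\tau$ to $\pi$
by removing one maximal element at a time. Hence $H_\tau/H_\pi$ has a finite
filtration with factors $\nabla(\mu)$, $\mu\in\tau\setminus\pi$.

\begin{proposition}
\label{prop:simples}
Let $\pi\subset\Lambda$ be finite and saturated.
\begin{enumerate}
\item $L(\lambda)$ is defined over $H_\pi$ if and only if $\lambda\in\pi$.
\item Every simple $H$-comodule is isomorphic to $L(\lambda)$ for exactly one
$\lambda\in\Lambda$.
\item $O_\pi(H)=H_\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\lambda\in\pi$ then $L(\lambda)\subset H_\pi$. Conversely, if
$L(\lambda)$ is defined over $H_\pi$, then the standard monomial
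$\lambda=(1\ot\epsilon)\Delta_H(\lambda)$ lies in $H_\pi$. So $\lambda\in\pi$ by
Lemmas \ref{lem:basis} and \ref{lem:straight}.

(2) A simple comodule embeds in $H$, hence in $H_\tau$ for some finite saturated
$\tau$. By Corollary \ref{cor:socle} it is isomorphic to some $L(\lambda)$. If
$L(\lambda)\cong L(\mu)$, then (1) gives both $\mu\le\lambda$ and
$\lambda\le\mu$.

(3) The composition factors of $H_\pi$ are defined over $H_\pi$, so
$H_\pi\subset O_\pi(H)$ by (1) and (2). If the inclusion were strict, some
$L(\mu)$ with $\mu\in\pi$ would embed in $H/H_\pi$, and hence in $H_\tau/H_\pi$
for a finite saturated $\tau\supset\pi$. This contradicts Corollary
\ref{cor:socle} and~(2).
\end{proof}

\section{The quasi-hereditary structure on $\Onc(\GL_2)$}
\label{sec:qh}

The next result, together with Proposition \ref{prop:simples}(2), is Theorem
\ref{th:main}.

\begin{theorem}
\label{th:qh}
The coalgebra $H$ is quasi-hereditary for $(\Lambda,\le)$. Its costandard
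comodules are the $\nabla(\lambda)$ and its standard comodules are the
$\Delta(\lambda)$.
\end{theorem}

\begin{proof}
The finiteness condition on $\Lambda$ was checked in \S\ref{sec:shapes}. Let
$\pi$ be finite and saturated. Then $O_\pi(H)=H_\pi$ is finite dimensional. Fix
$\lambda\in\pi$ and let $E$ be the injective hull of $L(\lambda)$ as an
$H_\pi$-comodule. It is a direct summand of $H_\pi$.

\emph{The filtration of $E$.} List the elements $\mu_1,\dots,\mu_r$ of $\pi$ in
an order refining $\le$, with the elements $\ge\lambda$ at the end. Say these
are $\mu_t=\lambda,\mu_{t+1},\dots,\mu_r$. The sets
$\pi_s=\{\mu_1,\dots,\mu_s\}$ are saturated. Put $E_s=O_{\pi_s}(E)$, so that
$E_0=0$ and $E_r=E$. Since $O_{\pi_s}$ commutes with direct sums, Proposition
\ref{prop:simples}(3) shows that $E_s/E_{s-1}$ is a direct summand of
$H_{\pi_s}/H_{\pi_{s-1}}$. The latter is a direct sum of copies of
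$\nabla(\mu_s)$, which is indecomposable by Proposition \ref{prop:socle}. By the
Krull--Schmidt theorem, $E_s/E_{s-1}$ is also a direct sum of copies of
$\nabla(\mu_s)$.

Every non-zero subcomodule of $E$ has socle $L(\lambda)$. It follows that
$E_{t-1}=0$, and that $E_t$, which contains $L(\lambda)$, is a single copy of
$\nabla(\lambda)$. Thus
\begin{equation}
\label{eq:E}
E_t\cong\nabla(\lambda),\qquad
E/E_t\text{ is filtered by comodules }\nabla(\mu)\text{ with }\mu>\lambda.
\end{equation}

\emph{The costandard comodules.} Since $\nabla(\lambda)\subset H_{\le\lambda}$,
Propositions \ref{prop:simples}(3) and \ref{prop:socle} show that all
composition factors of $E_t/L(\lambda)$ have index $<\lambda$. By Corollary
\ref{cor:socle}, no simple subcomodule of $E/E_t$ has index $<\lambda$. Hence
$E_t/L(\lambda)=O_{<\lambda}(E/L(\lambda))$. In other words $\nabla(\lambda)$
is the costandard $H_\pi$-comodule of index $\lambda$. This holds for all
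$\lambda\in\pi$, so \eqref{eq:E} is the condition in Definition \ref{def:qh},
and $H$ is quasi-hereditary.

\emph{The standard comodules.} One sees on the generators that
$S_H^2(h)=\delta^{-1}h\delta$. So $S_H$ is bijective, and its inverse is the
anti-automorphism
\begin{equation}
\label{eq:Sinv}
S_H^{-1}:\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
\begin{pmatrix}d&-b\\-c&a\end{pmatrix}\delta^{-1},\qquad
\delta\mapsto\delta^{-1}.
\end{equation}
Up to signs, it maps the monomials of shape $\mu$ bijectively to those of shape
$\mu^*$. By \eqref{eq:dual}, a representation $X$ is therefore defined over
$H_\pi$ if and only if $X^*$ is defined over $H_{\pi^*}$. As this is true for
all finite saturated $\pi$, and $(-)^*$ is an automorphism of the poset
$\Lambda$, Proposition \ref{prop:simples} gives
$L(\lambda)^*\cong L(\lambda^*)$. So $(-)^*$ is an anti-equivalence from
$H_\pi$-representations to $H_{\pi^*}$-representations which respects the order
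on the simple objects. The definitions in \S\ref{sec:defqh} are dual to each
other, so it sends the costandard comodule of index $\lambda$ to the standard
comodule of index $\lambda^*$. The latter is thus
$\nabla(\lambda)^*=\Delta(\lambda^*)$.
\end{proof}

\section{The simple representations in arbitrary characteristic}

As in \cite[\S7]{RV}, we find $L(\lambda)$ by joining $\Delta(\lambda)$ to
$\nabla(\lambda)$ through a sequence of surjections followed by a sequence of
injections. Tensor signs between representations are omitted. Put
\[
R^x=k\delta^x,\qquad R=R^1,\qquad S^n=\nabla(d^n),\qquad V=S^1,\qquad
T^m=(S^m)^*R.
\]
The elements $s_j=b^jd^{n-j}$, $0\le j\le n$, form a basis of $S^n$. Let
$t_0,\dots,t_m$ be the basis of $T^m$ given by $t_i=s_i^*\ot\delta$. We have
$S^0=k$ and $T^0=R$. By \eqref{eq:dual} and \eqref{eq:Sinv} there is an
isomorphism $T^1\cong V$ with $t_1\mapsto s_0$ and $t_0\mapsto-s_1$.

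Multiplication in $H$ is a comodule map. It gives surjections
$S^mS^n\to S^{m+n}$, $s_i\ot s_j\mapsto s_{i+j}$. Dualizing, we obtain maps
$T^m\to T^{m-1}R^{-1}V$ and $T^m\to VR^{-1}T^{m-1}$. Multiplying the factor $V$
into an adjacent $S^n$ gives, for $m\ge1$ and $n\ge0$, comodule maps
\begin{equation}
\label{eq:transfer}
T^mS^n\to T^{m-1}R^{-1}S^{n+1},\qquad S^nT^m\to S^{n+1}R^{-1}T^{m-1}.
\end{equation}
The following is a characteristic free version of \cite[Lemma 7.2]{RV}.

\begin{lemma}
\label{lem:transfer}
The maps \eqref{eq:transfer} are surjective if $m\le n+1$ and injective if
$m\ge n+1$.
\end{lemma}

\begin{proof}
Ignoring $R^{-1}$ and the order of the factors, both maps are given by
\[
t_i\ot s_j\mapsto t_{i-1}\ot s_j-t_i\ot s_{j+1},
\]
where $t_{-1}=t_m=0$ on the right. Consider $u=\sum u_{ij}\,t_i\ot s_j$ and put
$u_{ij}=0$ for $j\notin[0,n]$. Then $u$ is in the kernel if and only if
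$u_{i+1,j+1}=u_{ij}$ for $0\le i<m$ and $j\in\ZZ$. This says that $(u_{ij})$ is
constant on each diagonal $j-i=r$. The constant is arbitrary if the whole
diagonal lies in the range $0\le j\le n$, that is, if $0\le r\le n-m$.
Otherwise it is zero. So the kernel has dimension $\max(0,n-m+1)$. Since the
dimensions of source and target differ by $(m+1)(n+1)-m(n+2)=n-m+1$, the lemma
follows.
\end{proof}

Comparing bases, we see that multiplication identifies $\nabla(\lambda)$ with
the tensor product obtained from $\lambda$ by writing $S^n$ for each row block
$d^n$ and $R^x$ for each remaining $\delta^x$. Now $(d^m)^*\delta$ is the word
$d\delta^{-1}d\cdots\delta^{-1}d$ with $m$ letters $d$, and $(-)^*$ turns row
blocks into column blocks. By duality, $\Delta(\lambda)$ is therefore obtained
from $\lambda$ by writing $T^m$ for each column block
$d\delta^{-1}d\cdots\delta^{-1}d$ with $m$ positions and $R^x$ for each
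remaining $\delta^x$.

We interpolate between these two descriptions. As $L(\delta^x)=R^x$, we may
assume that $\lambda$ contains a letter $d$. List from left to right the row and
column blocks with at least two positions, together with the positions lying in
none of them, which we regard as row blocks. Call the list $B_1,\dots,B_r$. Two
consecutive members are either separated by some $\delta^x$ with $x\ne0,-1$, or
they are of opposite kinds and share exactly one position.

A \emph{distribution} $D$ assigns every position to one of the $B_q$ containing
it. There is a choice only for the shared positions. If $B_q$ receives $n_q$
positions, put $X_q=S^{n_q}$ for a row block and $X_q=T^{n_q}$ for a column
block. Define
\[
N(D)=Y_0X_1Y_1\cdots X_rY_r,
\]
where the $Y_q$ are as follows. If $B_q$ and $B_{q+1}$ share a position, then
$Y_q=k$ when it is assigned to the column block and $Y_q=R^{-1}$ when it is
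assigned to the row block. In all other cases, including $q=0$ and $q=r$, we put
$Y_q=R^x$, where $\delta^x$ is the power of $\delta$ at that place in $\lambda$.

Let $D_{\mathrm{col}}$ and $D_{\mathrm{row}}$ assign all shared positions to
column blocks and to row blocks, respectively. Replacing each $S^n$ in
$N(D_{\mathrm{col}})$ by $V^{\ot n}$ gives $\Delta(\lambda)$. Replacing each
$T^m$ in $N(D_{\mathrm{row}})$ by $(VR^{-1})^{\ot m}R$ gives
$\nabla(\lambda)$. So the surjections $V^{\ot n}\to S^n$ and their duals provide
maps
\begin{equation}
\label{eq:ends}
\Delta(\lambda)\twoheadrightarrow N(D_{\mathrm{col}}),\qquad
N(D_{\mathrm{row}})\hookrightarrow\nabla(\lambda).
\end{equation}
A \emph{move} $D\to D'$ reassigns one shared position from its column block to
its row block. If these blocks receive $m$ and $n$ positions under $D$,
respectively, we call $m-n$ the \emph{excess} of the move. Tensoring
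\eqref{eq:transfer} with identities gives a map $N(D)\to N(D')$. By Lemma
\ref{lem:transfer} it is surjective if the excess is $\le1$ and injective if the
excess is $\ge1$.

\begin{theorem}
\label{th:tensor}
Starting from $D_{\mathrm{col}}$, perform moves of excess $\le1$ until none is
available, and let $D$ be the result. Then $L(\lambda)\cong N(D)$.
\end{theorem}

\begin{proof}
By construction and \eqref{eq:ends}, $N(D)$ is a quotient of $\Delta(\lambda)$.
All moves available at $D$ have excess $\ge2$. Perform them from left to right.
Before the move between $B_q$ and $B_{q+1}$ is made, the only one of them which
can have changed its excess is the move between $B_{q-1}$ and $B_q$, and this
lowers it by one. So every move has excess $\ge1$ when it is made. Hence $N(D)$
embeds in $N(D_{\mathrm{row}})$, and thus in $\nabla(\lambda)$.

Since $N(D)\ne0$, it contains $L(\lambda)$. By Theorem \ref{th:qh}, every
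non-zero quotient of $\Delta(\lambda)$ has $L(\lambda)$ as a composition factor.
By Proposition \ref{prop:socle}, $N(D)/L(\lambda)$ has no such factor, so it is
zero.
\end{proof}

\begin{corollary}
\label{cor:tensor}
Every simple $H$-comodule is a tensor product of copies of the simple
$\Onc(M_2)$-comodules $R$ and $S^n$, $n\ge0$, and of their duals.
\end{corollary}

\begin{proof}
The comodules $R$ and $S^n$ are defined over $\Onc(M_2)$. They are simple, since
$\dim R=\dim S^0=1$ and the theorem gives $L(d^n)\cong S^n$ for $n\ge1$. It
remains to recall that $R^{-1}=R^*$ and $T^m=(S^m)^*R$.
\end{proof}

\appendix
\section{Induction from the Borel quotient}
\label{app}

Let $\beta$ be the quotient map from $H$ to $\Onc(B)=H/(b)$. Setting $b=0$ in
\eqref{eq:relations} shows that in $\Onc(B)$ we have $\delta=ad$, that $a$ and
$d$ are invertible, and that $a$ is central. For a Laurent monomial $t$ in $a,d$
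the induced comodule is
\[
\ind(t)=\{f\in H\mid(1\ot\beta)\Delta_H(f)=f\ot t\}.
\]
Let $\wt$ be the monoid map from $\Lambda$ to the Laurent monomials with
$\wt(d)=d$ and $\wt(\delta)=ad$. The left and right coactions of
$H/(b,c)=k[a^{\pm1},d^{\pm1}]$ define left and right weights on $H$. If $I$ and
$J$ have $i$ and $j$ entries equal to $1$, respectively, then $m^\lambda_{IJ}$
has left weight $\wt(\lambda)(a/d)^i$ and right weight $\wt(\lambda)(a/d)^j$.
Left weights make sense for any $H$-comodule. Put
\[
\Omega_t=\{t(a/d)^i\mid i\ge0\},\qquad
\nabla_t=\bigoplus_{\wt(\lambda)=t}\nabla(\lambda)\subset H.
\]
All left weights of $\nabla_t$ lie in $\Omega_t$. The assertion of
\cite[Theorem 1.2]{RV} is that $\ind(t)=\nabla_t$.

\begin{example}
Let $f=cd\delta^{-2}d-d^2\delta^{-2}c$. This is a difference of two distinct
standard monomials, so $f\ne0$. Both monomials have image $a^{-2}c$ under
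$\beta$, so $\beta(f)=0$. The algebra map $(1\ot\beta)\Delta_H$ sends $c$ to
$c\ot a+d\ot c$ and $d$ to $d\ot d$. Hence
\[
(1\ot\beta)\Delta_H(f)=f\ot a^{-1}+d^2\delta^{-2}d\ot\beta(f)=f\ot a^{-1},
\]
and $f\in\ind(a^{-1})$. But $f$ has left weight
$a^{-2}d\notin\Omega_{a^{-1}}$. So $\ind(a^{-1})$ is not isomorphic to
$\nabla_{a^{-1}}$.
\end{example}

\begin{remark}
The discrepancy comes from the proof of \cite[Proposition 4.13]{RV}, which uses
that $\nabla(\lambda)\to H/(c)$ is injective. This fails for
$\lambda=d\delta d\delta^{-1}d$, since $b\delta d\delta^{-1}d$ and
$d\delta d\delta^{-1}b$ both map to $bd^2$. The statement of that proposition is
nevertheless true, by Proposition \ref{prop:socle} above.
\end{remark}

The costandard comodules can still be recovered from $\ind(t)$ by truncation.

\begin{proposition}
The comodule $\nabla_t$ is the largest subcomodule of $\ind(t)$ whose left
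weights lie in $\Omega_t$.
\end{proposition}

\begin{proof}
In \eqref{eq:coaction} we have $\beta(v_K)=0$ for $K\ne\two$ and
$\beta(v_\two)=\wt(\lambda)$. So $\nabla_t\subset\ind(t)$. Conversely, let
$X\subset\ind(t)$ be a finite dimensional subcomodule with left weights in
$\Omega_t$. If $L(\mu)$ is a composition factor of $X$ then
$\wt(\mu)\in\Omega_t$, because $\mu\in L(\mu)$. Let $\pi$ be the smallest
saturated set containing these $\mu$. Each step down in $\Lambda$ multiplies
$\wt$ by $a/d$, so $\wt(\pi)\subset\Omega_t$. By Proposition
\ref{prop:simples}(3) we have $X\subset H_\pi$. The elements of $X$ have right
weight $t$, and a standard monomial $m^\mu_{IJ}$ with $\mu\in\pi$ has right
weight $t$ only if $\wt(\mu)=t$ and $J=\two$. Hence $X\subset\nabla_t$.
\end{proof}

\end{document}
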